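# Taylor coefficient fields under arbitrary scalar extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L/k$ be a field extension. We determine exactly when the constants of the Taylor Hasse–Schmidt derivations form a coefficient field in the completion of $k[[X_1,\dots,X_n]]\otimes_kL$ at every maximal ideal. In characteristic $p$, this holds for a transcendental extension if and only if $L$ is perfect and $[k:k^p]<\infty$, whatever the transcendence degree. In characteristic $0$, it holds if and only if the transcendence degree is at most one. The main tool is a Nullstellensatz for fields generated, as rings, by an $F$-finite noetherian ring and a perfect field.

## 1. Introduction

Rings are commutative. For a maximal ideal $\mathfrak n$ of a ring $R$, write
$$K=R/\mathfrak n,\qquad \widehat R=\varprojlim R/\mathfrak n^m .$$
Thus $\widehat R$ is the completion of $R_{\mathfrak n}$. A bar denotes the class in $K$. A *coefficient field* is a subfield of $\widehat R$ that maps onto $K$.

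Let $k$ be a field and $A=k[[X_1,\dots,X_n]]$, with $n\ge1$. The Taylor operators are defined by
$$f(X+T)=\sum_{\alpha\in\mathbb N^n}\Delta^{(\alpha)}(f)\,T^\alpha .$$
For a $k$-algebra $L$, they extend $L$-linearly to $R=A\otimes_kL$, and then by continuity to $\widehat R$. Put
$$\mathcal C_{\mathfrak n}=\{f\in\widehat R:\ \Delta^{(\alpha)}f=0\text{ for all }\alpha\ne0\}.$$
Each $\Delta^{(\alpha)}$ is a product of one-variable Taylor operators. So $\mathcal C_{\mathfrak n}$ is the ring of constants of the $n$ Taylor Hasse–Schmidt derivations.

### Previous results

The ring $\mathcal C_{\mathfrak n}$ is known to be a coefficient field for every $\mathfrak n$ for two transcendental extensions.

* $\operatorname{char}k=0$ and $L=k(t)$. This is due to Narváez-Macarro [N, Theorem 2.3].
* $k$ is perfect of characteristic $p>0$ and $L=k(t)_{\rm per}$, the perfect closure of $k(t)$. This is the main theorem of Fernández-Lebrón and Narváez-Macarro [FN3]. They also show that it fails for $L=k(t)$.

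I know of no later extension of these two theorems. Recent related work treats different questions: integrability of derivations [T], and completions of non-noetherian tensor products of $F$-finite rings [BBST].

The proof in [FN3] reduces to $n=1$. It uses the noetherianity of $A\otimes_kk(t)_{\rm per}$, proved in [FN1], and a criterion from [FN2] for regular local rings. Noetherianity already fails for $L=k(t_1,t_2)_{\rm per}$ (Example 7.1).

### New results

The first theorem settles the question for every field extension.

**Theorem A.** *Let $L/k$ be any field extension, let $n\geq 1$, and let $R=k[[X_1,\dots,X_n]]\otimes_kL$. Then $\mathcal C_{\mathfrak n}$ is a coefficient field of $\widehat R$ for every maximal ideal $\mathfrak n$ if and only if one of the following holds:*

* *(a) $L/k$ is algebraic;*
* *(b) $\operatorname{char}k=0$ and $\operatorname{trdeg}_kL=1$;*
* *(c) $\operatorname{char}k=p>0$, $[k:k^p]<\infty$, and $L$ is perfect.*

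In particular, the theorem of [FN3] holds for all perfect extensions, of any finite or infinite transcendence degree. Its analogue in characteristic $0$ is false.

A ring $B$ of characteristic $p$ is *$F$-finite* if it is a finite module over its subring $B^p$ of $p$-th powers. It is *perfect* if its Frobenius map is bijective. For a field $K$ of characteristic $p$, put
$$\operatorname{imp}K=\log_p[K:K^p],\qquad K^\sharp=\bigcap_{e\ge0}K^{p^e}.$$
The field $K^\sharp$ is the largest perfect subfield of $K$. The main new ingredient is the following Nullstellensatz.

**Theorem B.** *Let $A$ be an $F$-finite noetherian ring and $\varphi:A\to K$ a homomorphism to a field. Suppose that $K$ is generated as a ring by $\varphi(A)$ and $K^\sharp$. Then*
$$\operatorname{imp}K\le\operatorname{imp}\operatorname{Frac}(A/\mathfrak p)\qquad\text{for every prime }\mathfrak p\supseteq\ker\varphi .$$

It gives case (c) for a much larger class of rings, scalars and derivations. Recall that a Hasse–Schmidt derivation of $A$ over $k$ is a sequence $(D_0=\mathrm{id},D_1,D_2,\dots)$ such that $a\mapsto\sum D_i(a)T^i$ is a $k$-algebra homomorphism $A\to A[[T]]$.

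**Theorem C.** *Let $k$ be a field of characteristic $p$. Let $A$ be an $F$-finite noetherian $k$-algebra whose residue field at each maximal ideal is either perfect or finite over $k$. Let $L$ be any perfect $k$-algebra and $\mathfrak n$ any maximal ideal of $R=A\otimes_kL$.*

1. *The field $K=R/\mathfrak n$ is perfect.*
2. *Let $D^1,\dots,D^n$ be Hasse–Schmidt derivations of $A$ over $k$ such that $da\mapsto(D^1_1a,\dots,D^n_1a)$ is an isomorphism $\Omega_{A/k}\to A^n$. Extend them to $\widehat R$. Then*
$$\theta:\widehat R\to K[[T_1,\dots,T_n]],\qquad \theta(f)=\sum_\alpha\overline{D^1_{\alpha_1}\cdots D^n_{\alpha_n}f}\;T^\alpha$$
*is an isomorphism. The common constants of the $D^j$ form the field $\theta^{-1}(K)$, which is the only coefficient field of $\widehat R$.*

The $D^j$ need not commute or be iterative. Besides formal power series, Theorem C covers convergent power series and Tate algebras over a complete non-archimedean field $k$ with $[k:k^p]<\infty$.

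In characteristic $0$, the following statement holds for all scalars.

**Theorem D.** *Let $\operatorname{char}k=0$, let $L$ be any $k$-algebra, and let $\mathfrak n$ be any maximal ideal of $R=k[[X_1,\dots,X_n]]\otimes_kL$. Then $\widehat R=\mathcal C_{\mathfrak n}[[\xi_1,\dots,\xi_n]]$ is a power series ring over $\mathcal C_{\mathfrak n}$, and the $\Delta^{(\alpha)}$ are its Taylor operators with respect to $\xi$. Moreover, $\mathcal C_{\mathfrak n}$ contains a coefficient field of $\widehat R$.*

### Results used

Besides standard commutative algebra, for which we refer to [M], we use three published theorems.

* **(K1)** A noetherian local domain $V$ of characteristic $p$ that is flat over $V^p$ is regular (Kunz [K1]).
* **(K2)** If $S$ is an $F$-finite noetherian local domain with residue field $\kappa$, then $\operatorname{imp}\operatorname{Frac}S=\dim S+\operatorname{imp}\kappa$ (Kunz [K2, §2]).
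* **(S)** A derivation of a noetherian domain containing $\mathbb Q$, extended to the fraction field, preserves the integral closure (Seidenberg [S]).

## 2. Three lemmas

Theorems B and D both require showing that a ring $A[C]$ is not the whole of a field $K$. We will do this by finding a discrete valuation ring (DVR) that contains $A$, in a suitable subfield of $K$. The first lemma explains why a subfield is enough. Its proof is the classical argument for linear disjointness of constants in differential algebra.

**Lemma 2.1.** *Let $E$ and $C$ be subfields of a field $K$. Suppose that $C$ is the common kernel of a family $\Phi$ of $C$-linear maps $K\to K$, each preserving $E$. If $W$ is a subring of $E$ containing $E\cap C$, then $W[C]\cap E=W$.*

*Proof.* Put $C_0=E\cap C$, and choose a basis $(c_\lambda)$ of $C$ over $C_0$ that contains $1$. We claim that it is linearly independent over $E$.

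Otherwise, take a shortest nontrivial relation $\sum e_\lambda c_\lambda=0$, scaled so that one coefficient is $1$. Applying $\phi\in\Phi$ gives the shorter relation $\sum\phi(e_\lambda)c_\lambda=0$. Hence $\phi(e_\lambda)=0$ for all $\phi$ and $\lambda$. So all $e_\lambda$ lie in $C_0$, a contradiction.

Now $W[C]=\sum Wc_\lambda$. Comparing coefficients of $1$ proves the lemma. ∎

**Lemma 2.2.** *Let $(A,\mathfrak m)$ be a noetherian local subring of a field $K$, and let $t_1,\dots,t_r\in K^\times$. After some of the $t_i$ are replaced by their inverses, $A[t_1,\dots,t_r]$ has a maximal ideal $\mathfrak q$ lying over $\mathfrak m$. The residue field of $S=A[t_1,\dots,t_r]_{\mathfrak q}$ is finite over $A/\mathfrak m$.*

*Proof.* Choose a valuation ring of $K$ dominating $A$. After the replacements it contains every $t_i$. So $\mathfrak mA[t]$ is a proper ideal and lies in a maximal ideal $\mathfrak q$. The last assertion is Hilbert's Nullstellensatz. ∎

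The third lemma produces a divisor transverse to a given derivation.

**Lemma 2.3.** *Let $(S,\mathfrak q)$ be a noetherian local domain that contains a field, with $\dim S\ge2$. Let $D$ be a nonzero derivation of $\operatorname{Frac}S$, and let $0\ne b\in S$. Then there are a height-one prime $P$ with $b\notin P$ and an element $\pi\in PS_P$ such that $D\pi$ is a unit of $S_P$.*

*Proof.* Every element of $\operatorname{Frac}S$ is a quotient of elements of $\mathfrak q$. So some $y\in\mathfrak q$ has $Dy\ne0$. The minimal primes of $yS$ have height one, so by prime avoidance some $g\in\mathfrak q$ lies in none of them. No height-one prime contains both $y$ and $g$.

The derivation $D$ cannot kill both $y/g$ and $y^2/g$. Replacing $y$ by $y^2$ if necessary, we may assume that $z=y/g$ has $Dz\neq0$. In particular, $z$ is transcendental over the prime field. Write $Dz=v/w$ with $v,w\in S\setminus\{0\}$.

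Let $\psi$ be a monic irreducible polynomial over the prime field, of degree $m$. Then $g^m\psi(z)$ is a nonzero element of $\mathfrak q$, congruent to $y^m$ modulo $g$. Choose a prime $P_\psi$ minimal over it. This prime has height one. It does not contain $g$, since it would then also contain $y$. Hence $z\in S_{P_\psi}$, and the residue class of $z$ has minimal polynomial $\psi$.

It follows that the infinitely many primes $P_\psi$ are pairwise distinct. Only finitely many height-one primes contain $bvw$. Choose $P=P_\psi$ not containing $bvw$, and put $\pi=\psi(z)$. Since $\psi$ is separable, $D\pi=\psi'(z)\,v/w$ is a unit of $S_P$. ∎

We will also use this observation. If a derivation $D$ preserves a DVR $(V,\mathfrak m_V)$, and $\pi\in\mathfrak m_V$ has $D\pi\in V^\times$, then $\pi$ is a uniformizer. Indeed, $D(\mathfrak m_V^2)\subseteq\mathfrak m_V$.

## 3. Proof of Theorem B

Replace $A$ by $(A/\ker\varphi)_{\mathfrak p}$. Then $(A,\mathfrak m)$ is an $F$-finite noetherian local subring of $K$, and
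$$K=A[C],\qquad C=K^\sharp .$$
Put $s=\operatorname{imp}(A/\mathfrak m)$.

Let $a_1,\dots,a_N$ generate $A$ as an $A^p$-module. Since $C=C^p$, we have $K^p=A^p[C]$ and $K=K^p[a_1,\dots,a_N]$. So $K$ has a finite $p$-basis $x=(x_1,\dots,x_d)$ contained in $A$, where $d=\operatorname{imp}K$. Suppose, for a contradiction, that $d>s$.

**Step 1. A finitely generated subextension.** Each $a_j$ lies in $K=A^p[C][x]$. Hence there are $t_1,\dots,t_r\in C^\times$ such that all the $a_j$ lie in $A^p[t,x]$. Then $A\subseteq A^p[t,x]$, and the field
$$E=(\operatorname{Frac}A)(t_1,\dots,t_r)\subseteq K$$
satisfies $E=E^p(x,t)$.

Apply Lemma 2.2. Inverting some of the $t_i$ changes neither $E$ nor the equality $E=E^p(x,t)$. We obtain an $F$-finite noetherian local domain $S\supseteq A[t]$ with fraction field $E$. Its residue field is finite over $A/\mathfrak m$, so it also has $\operatorname{imp}$ equal to $s$.

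The family $x$ is $p$-independent in $K$, hence in $E$. Complete it to a $p$-basis
$$x_1,\dots,x_d,\ u_1,\dots,u_h$$
of $E$, with the $u_j$ chosen among the $t_i$. Thus $u_j\in S\cap C$. By (K2),
$$\dim S=d+h-s\ge h+1. \tag{1}$$

**Step 2. There is a DVR $V\supseteq S$ with fraction field $E$ such that $u_1,\dots,u_h$ are $p$-independent in the residue field of $V$.**

If $h=0$, any DVR of $E$ containing $S$ will do. One exists by (1) and the Krull–Akizuki theorem, applied to the localization of $S$ at a height-one prime.

Suppose that $h\ge1$. Then $\dim S\ge2$ by (1). Since $S$ is finite over $S^p$ and $E=E^p[x,u]$, there is $0\ne b\in S$ with
$$b^pS\subseteq S^p[x,u].$$
Let $\partial/\partial x_i$ and $\partial/\partial u_j$ be the derivations of $E$ dual to the $p$-basis. As $d\geq1$, we can apply Lemma 2.3 to $D=\partial/\partial x_1$ and $b$. This gives $P$ and $\pi$. Put $V=S_P$.

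Since $b$ is a unit of $V$, we have $V=V^p[x,u]$. So $V$ is free over $V^p$, on the monomials in $x,u$ with exponents less than $p$. By (K1), $V$ is a DVR. The equality $V=V^p[x,u]$ also shows that all the $\partial/\partial x_i$ and $\partial/\partial u_j$ preserve $V$. As $D\pi$ is a unit, $\pi$ is a uniformizer.

The derivations
$$\delta_j=\frac{\partial}{\partial u_j}-\frac{\partial\pi/\partial u_j}{D\pi}\,D\qquad(1\le j\le h)$$
preserve $V$ and kill $\pi$. They therefore induce derivations of $V/\pi V$. They satisfy $\delta_j(u_j)=1$ and $\delta_j(u_i)=0$ for $i\ne j$. So the classes of the $u_j$ are $p$-independent.

**Step 3. Adjoining the roots of the $u_j$.** Let $\pi$ be a uniformizer of $V$. All $p$-power roots of the $u_j$ lie in $C$. For a power $q$ of $p$, consider the finite free $V$-algebra
$$V_q=V[U_1,\dots,U_h]/(U_1^q-u_1,\dots,U_h^q-u_h).$$

Since $u$ is $p$-independent in $E$, the ring $V_q\otimes_VE$ is the field $E(u^{1/q})$. So $V_q$ is identified with the subring $V[u^{1/q}]$ of $K$. By Step 2, $V_q/\pi V_q$ is also a field. Every maximal ideal of $V_q$ contains $\pi$, so $V_q$ is a DVR with uniformizer $\pi$.

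In $W=\bigcup_qV_q$, the element $\pi$ is not a unit, and every nonzero element is a unit times a power of $\pi$. So $W$ is a DVR. It contains $A$, and its fraction field is
$$E'=E(u^{1/p^\infty})\subseteq K .$$
Since $E=E^p(x,u)$ and all the roots of the $u_j$ lie in $E'^p$, we have $E'=E'^p(x)$. Iterating gives
$$E'=E'^q(x)\qquad\text{for every power } q \text{ of } p. \tag{2}$$

**Step 4. The contradiction.** The monomials $x^\alpha$ with $0\le\alpha_i<q$ form a basis of $K$ over $K^q$. Let $\rho_q:K\to K^q$ send an element to its coefficient of $1$ in this basis. By (2), $\rho_q(E')\subseteq E'^q$.

The maps $\mathrm{id}-\rho_q$ are therefore $C$-linear and preserve $E'$. Their common kernel is $\bigcap_qK^q=C$.

If $0\ne c\in E'\cap C$, then $c=\rho_q(c)\in E'^q$ for every $q$. The $W$-valuation of $c$ is then an integer divisible by every $q$, so it is $0$. Thus $E'\cap C\subseteq W$.

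Lemma 2.1 now gives $W[C]\cap E'=W$. But $W[C]\supseteq A[C]=K$, so $W=E'$. This is impossible, because $W$ is a DVR. Hence $d\le s$. ∎

## 4. Proof of Theorem C

The next lemma is needed only for imperfect ground fields.

**Lemma 4.1.** *Let $B$ be a noetherian local $k$-algebra whose residue field is finite over $k$. Let $k'/k$ be an algebraic extension. Then $B\otimes_kk'$ is noetherian.*

*Proof.* First let $B=k[[Y_1,\dots,Y_e]]$. Then $B\otimes_kk'$ is the directed union of the local rings $k''[[Y]]$, where $k''$ runs over the finite subextensions of $k'/k$. The ring $k'[[Y]]$ is flat over each of them, by a local homomorphism. It is therefore faithfully flat over their union. Noetherianity descends along faithfully flat maps, so the union is noetherian.

In general, $\widehat B$ is finite over some $k[[Y_1,\dots,Y_e]]$. Hence $\widehat B\otimes_kk'$ is noetherian. It is faithfully flat over $B\otimes_kk'$, which is therefore noetherian too. ∎

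**Proof of part 1.** The image of $L$ in $K$ lies in $K^\sharp$. So $K$ is generated as a ring by $K^\sharp$ and the image of $A$. Choose a maximal ideal $\mathfrak m$ of $A$ containing the kernel of $A\to K$. If $A/\mathfrak m$ is perfect, Theorem B shows that $K$ is perfect.

Otherwise $A/\mathfrak m$ is finite over $k$. Let $k'$ be the perfect closure of $k$, and put $A'=A_{\mathfrak m}\otimes_kk'$. This ring is noetherian by Lemma 4.1. It is $F$-finite, because generators of $A_{\mathfrak m}$ over $A_{\mathfrak m}^p$ also generate $A'$ over $A'^p$. It is integral over $A_{\mathfrak m}$, so its residue fields at maximal ideals are finite over $k'$, hence perfect.

Since $k\subseteq K^\sharp$, the map $A_{\mathfrak m}\to K$ extends to $A'$. Theorem B, applied to $A'\to K$, shows that $K$ is perfect.

**Proof of part 2.** The field $K$ is separable over $\mathbb F_p$. Hence the sequence
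$$0\to\mathfrak n/\mathfrak n^2\to K\otimes_R\Omega_{R/\mathbb F_p}\to\Omega_{K/\mathbb F_p}\to0$$
is exact [M, Theorems 25.2 and 26.9]. This needs no noetherian hypothesis.

By part 1, $\Omega_{K/\mathbb F_p}=0$. Since $L$ is perfect,
$$\Omega_{R/\mathbb F_p}=\Omega_{R/L}=R\otimes_A\Omega_{A/k}.$$
Therefore the map
$$\mathfrak n/\mathfrak n^2\to K^n,\qquad f\mapsto\big(\overline{D^1_1f},\dots,\overline{D^n_1f}\big) \tag{3}$$
is bijective.

By the Leibniz rule, $D^j_i(\mathfrak n^m)\subseteq\mathfrak n^{m-i}$ for $m\geq i$. So the $D^j$ extend continuously to $\widehat R$. The Leibniz rule also shows that $\theta$ is a ring homomorphism. It sends $\mathfrak n$ into $(T)$, so we have maps of graded rings
$$\operatorname{Sym}_K(\mathfrak n/\mathfrak n^2)\longrightarrow\operatorname{gr}_{\mathfrak n}R\xrightarrow{\ \operatorname{gr}\theta\ }K[T_1,\dots,T_n].$$
The first map is surjective, and the composite is an isomorphism by (3). So $\operatorname{gr}\theta$ is an isomorphism. Consequently $\theta$ induces isomorphisms $R/\mathfrak n^m\to K[T]/(T)^m$ for all $m$. Passing to the limit, $\theta$ is an isomorphism.

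If $f$ is a common constant of the $D^j$, then $\theta(f)\in K$ by definition. Conversely, let $K_0$ be any coefficient field, for example $\theta^{-1}(K)$. It is perfect, so each $f\in K_0$ is a $q$-th power for every power $q$ of $p$. The operator $D^j_i$ kills $q$-th powers when $0<i<q$. So $f$ is a common constant. This proves
$$K_0\subseteq\{\text{common constants}\}\subseteq\theta^{-1}(K).$$
Both ends map isomorphically onto $K$, so all three sets are equal. ∎

## 5. A Jacobian criterion and the proof of Theorem D

In this section $A=k[[X_1,\dots,X_n]]$, $L$ is a $k$-algebra, and $\mathfrak n$ is a maximal ideal of $R=A\otimes_kL$. Write $\mathcal C=\mathcal C_{\mathfrak n}$ and $\partial_i=\partial/\partial X_i$. Consider the $K$-linear map
$$J:\mathfrak n/\mathfrak n^2\to K^n,\qquad J(f)=\big(\overline{\partial_1f},\dots,\overline{\partial_nf}\big).$$

The next proposition holds in any characteristic. It is a version of Zariski's splitting lemma [Z, Lemma 4]. We prove it in full because $\widehat R$ need not be noetherian.

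**Proposition 5.1.**

1. *If $J$ is surjective, then $\mathcal C$ maps onto $K$, and $\widehat R=\mathcal C[[\xi_1,\dots,\xi_n]]$ is a power series ring whose Taylor operators are the $\Delta^{(\alpha)}$.*
2. *$\mathcal C$ is a coefficient field if and only if $J$ is bijective.*

*Proof.* Let $I_m=\ker(\widehat R\to R/\mathfrak n^m)$, with $I_m=\widehat R$ for $m\le0$. Then $I_aI_b\subseteq I_{a+b}$ and $\Delta^{(\alpha)}I_m\subseteq I_{m-|\alpha|}$. The ring $\widehat R[[T]]$ is complete and separated for the multiplicative filtration
$$\mathcal I_m=\Big\{\sum g_\beta T^\beta:\ g_\beta\in I_{m-|\beta|}\Big\}.$$

For an $n$-tuple $\eta$ of elements of $\mathcal I_1$, put
$$f\langle\eta\rangle=\sum_\alpha\Delta^{(\alpha)}(f)\,\eta^\alpha .$$
The map $f\mapsto f\langle\eta\rangle$ is a ring homomorphism $\widehat R\to\widehat R[[T]]$ that sends $I_m$ into $\mathcal I_m$. Write $\tau(f)=f\langle T\rangle$, so that $\mathcal C=\{f:\tau f=f\}$.

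The identity $\Delta^{(\beta)}\Delta^{(\alpha)}=\binom{\alpha+\beta}{\alpha}\Delta^{(\alpha+\beta)}$ and the binomial theorem give
$$\tau\big(f\langle\eta\rangle\big)=f\langle T+\tau(\eta)\rangle\qquad\text{when all }\eta_i\in I_1. \tag{4}$$

*Part 1.* Choose $f_1,\dots,f_n\in\mathfrak n$ such that $J(f_i)$ is the $i$-th standard basis vector. Consider the self-map
$$\Psi(\eta)=\big(\eta_i-f_i\langle\eta\rangle\big)_{1\le i\le n}$$
of the set of $n$-tuples in $\mathcal I_1$. Its constant terms and linear coefficients lie in $I_1$. So $\eta\equiv\eta'\pmod{\mathcal I_m}$ implies $\Psi(\eta)\equiv\Psi(\eta')\pmod{\mathcal I_{m+1}}$.

Hence $\Psi$ has a unique fixed point. In other words, the system $f_i\langle\eta\rangle=0$ has a unique solution with entries in $\mathcal I_1$. Iterating $\Psi$ from $0$ shows that these entries lie in $I_1$. Call the solution $-\xi$.

By (4), $T-\tau(\xi)$ is also a solution. Uniqueness gives
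$$\tau(\xi_i)=\xi_i+T_i. \tag{5}$$

Define a ring endomorphism of $\widehat R$ by $\varepsilon(f)=f\langle-\xi\rangle$. It preserves every $I_m$, fixes $\mathcal C$, and kills every $\xi_i$. By (4) and (5), its image lies in $\mathcal C$. Also $\varepsilon(f)\equiv f\pmod{I_1}$, so $\mathcal C$ maps onto $K$.

For every $f\in\widehat R$, the binomial theorem gives
$$\sum_\alpha\varepsilon\big(\Delta^{(\alpha)}f\big)\,\xi^\alpha=\sum_\gamma\Delta^{(\gamma)}(f)\,(\xi-\xi)^\gamma=f .$$
Conversely, if $f=\sum c_\alpha\xi^\alpha$ with $c_\alpha\in\mathcal C$, then (5) gives
$$\Delta^{(\beta)}f=\sum_{\alpha\geq\beta}\binom\alpha\beta c_\alpha\,\xi^{\alpha-\beta}.$$
So $c_\beta=\varepsilon(\Delta^{(\beta)}f)$, and the expansion is unique. This proves part 1.

*Part 2.* Suppose that $J$ is bijective. By (5), the $\xi_i$ form a basis of $I_1/I_2=\mathfrak n/\mathfrak n^2$. So the monomials of degree $m$ in $\xi$ span $I_m/I_{m+1}=\mathfrak n^m/\mathfrak n^{m+1}$. It follows that $\varepsilon(I_m)\subseteq I_{m+1}$ for $m\ge1$. An element of $\mathcal C\cap I_1$ is fixed by $\varepsilon$, so it lies in every $I_m$ and is zero. Thus $\mathcal C\to K$ is bijective.

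Conversely, suppose that $\mathcal C$ is a coefficient field. Choose $c_i\in\mathcal C$ with $X_i-c_i\in I_1$. The vectors $J(X_i-c_i)$ form the standard basis, so $J$ is surjective and $\varepsilon$ is defined. Let $g\in\mathfrak n$ satisfy $J(g)=0$. The formula for $\varepsilon$ gives $\varepsilon(g)\equiv g\pmod{I_2}$. Also $\varepsilon(g)\in\mathcal C\cap I_1=0$. So $g\in\mathfrak n^2$, and $J$ is injective. ∎

The following is the counterpart of Theorem B in characteristic $0$.

**Proposition 5.2.** *Let $K/k$ be an extension of fields of characteristic $0$. Let $B\subseteq K$ be a noetherian local $k$-subalgebra whose residue field is algebraic over $k$. Let $D$ be a $k$-derivation of $K$ such that $D(B)\subseteq Bc_1+\dots+Bc_n$ for some $c_i\in K$. If $K=B[\ker D]$, then $D=0$.*

*Proof.* Put $C=\ker D$, and suppose that $D\ne0$. Then $D(B)\ne0$. Choose $t_1,\dots,t_r\in C^\times$ such that all the $c_i$ lie in $B[t]$. The field $E=\operatorname{Frac}B[t]$ is preserved by $D$.

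Lemma 2.2 gives a noetherian local domain $S\supseteq B$ with fraction field $E$ and residue field algebraic over $k$. Since $D$ kills the $t_i^{\pm1}$, we have $D(S)\subseteq\sum Sc_i$. Multiplying $D$ by an element of $E^\times$ does not change $C$. So we may assume that $D(S)\subseteq S$.

We claim that, after possibly one more such rescaling, there is a DVR $V\supseteq S$ of $E$, with uniformizer $\pi$, such that
$$D(V)\subseteq V,\qquad D\pi\in V^\times. \tag{6}$$

The case $\dim S=0$ does not occur: $E=S$ would be algebraic over $k$, and $D$ would vanish on $B$.

If $\dim S\ge2$, take $P$ and $\pi$ from Lemma 2.3, with $b=1$. Let $V$ be a localization of the integral closure of $S_P$ at a maximal ideal. It is a DVR by Krull–Akizuki, and $D$ preserves it by (S). Since $D\pi$ is a unit, $\pi$ is a uniformizer. So (6) holds.

If $\dim S=1$, construct $V$ in the same way from $S$ itself, and let $\pi$ be a uniformizer. The field $V/\pi V$ is algebraic over $k$. Divide $D$ by a power of $\pi$ so that $D(V)\subseteq V$ and $D(V)\not\subseteq\pi V$. If $D\pi$ were in $\pi V$, then $D$ would induce a nonzero $k$-derivation of $V/\pi V$, which is impossible. So (6) holds.

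For $w\in V^\times$ and $0\ne j\in\mathbb Z$, (6) gives
$$D(w\pi^j)=\pi^{j-1}\,(jw\,D\pi+\pi\,Dw)\ne0 .$$
Hence $E\cap C\subseteq V$. Lemma 2.1, with $\Phi=\{D\}$, gives $V[C]\cap E=V$. This contradicts $V[C]\supseteq B[C]=K$. ∎

**Proof of Theorem D.** Suppose that $J$ is not surjective. Then there is a nonzero $(c_1,\dots,c_n)\in K^n$ with $\sum c_i\overline{\partial_if}=0$ for all $f\in\mathfrak n$. The formula
$$D(\bar f)=\sum_i c_i\,\overline{\partial_if}\qquad(f\in R)$$
therefore defines a $k$-derivation of $K$. It is nonzero, since $D(\overline{X_i})=c_i$.

Let $B$ be the image of $A$ in $K$. It is a noetherian local ring with residue field $k$, and $D(B)\subseteq\sum Bc_i$. Since $D$ kills the image of $L$, we have $K=B[\ker D]$. This contradicts Proposition 5.2. So $J$ is surjective, and Proposition 5.1 gives the power series decomposition.

Finally, $\mathcal C$ is a closed local subring of $\widehat R$ that contains $\mathbb Q$ and has residue field $K$. We argue as in Cohen's theorem. Take a maximal subfield $K_0\subseteq\mathcal C$. A residue class transcendental over $K_0$ could be lifted to enlarge $K_0$, so $K/K_0$ is algebraic. By Newton iteration in $\mathcal C$, every element of $K$ lifts to a root of its minimal polynomial over $K_0$. By maximality, $K_0$ maps onto $K$. ∎

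## 6. Proof of Theorem A

Put $A=k[[X_1,\dots,X_n]]$, with maximal ideal $\mathfrak m$.

### Sufficiency

**(a)** The ring $R$ is integral over $A$, and $R/\mathfrak mR=L$. So $\mathfrak mR$ is the only maximal ideal of $R$. The $X_i$ span $\mathfrak n/\mathfrak n^2$, and $J$ maps them to the standard basis. Hence $J$ is bijective, and Proposition 5.1 applies.

**(b)** The map $J$ is surjective by the proof of Theorem D. By Proposition 5.1, it suffices to show that $\dim_K\mathfrak n/\mathfrak n^2\le n$.

Let $t\in L$ be transcendental over $k$. A prime of $A[t]$ of height $n+1$ strictly contains $\mathfrak mA[t]$, so it meets $k[t]\setminus\{0\}$. Hence $A\otimes_kk(t)$ is regular of dimension at most $n$. The same is true of its finite étale extensions $A\otimes_kL'$, where $k(t)\subseteq L'\subseteq L$ and $[L':k(t)]<\infty$.

Any $n+1$ elements of $\mathfrak n$ lie in one such ring. They are linearly dependent in its cotangent space at the contraction of $\mathfrak n$. Hence they are linearly dependent in $\mathfrak n/\mathfrak n^2$.

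**(c)** Since $[k:k^p]<\infty$, we have $A^p[k]=k[[X_1^p,\dots,X_n^p]]$. Over this ring, $A$ is free on the monomials $X^\alpha$ with $0\le\alpha_i<p$. Thus $A$ is $F$-finite, and $\Omega_{A/k}$ is free on $dX_1,\dots,dX_n$. Apply Theorem C to the Taylor Hasse–Schmidt derivations.

### Necessity

Suppose that none of (a), (b), (c) holds. Write $X=X_1$ and $F=k((X))$. We use the same construction in each case.

Let $t_1,\dots,t_r\in L$ and $f_1,\dots,f_r\in k[[X]]$ be two families, each algebraically independent over $k$, with $f_1\in Xk[[X]]$. Embed $k(t_1,\dots,t_r)$ in $F$ by $t_i\mapsto f_i$. There is a homomorphism from $R$ to the nonzero ring $F\otimes_{k(t_1,\dots,t_r)}L$ that kills
$$X_2,\dots,X_n,\quad t_1-f_1,\dots,t_r-f_r .$$
So these elements lie in some maximal ideal $\mathfrak n$ of $R$. Since $t_1$ is a unit and $X$ divides $f_1$, we have $X\notin\mathfrak n$. Hence $A\to K$ factors through an embedding $F\to K$.

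Two derivations $\delta_F:F\to K$ and $\delta_L:L\to K$ that agree on $k$ define a derivation
$$\delta:R\to K,\qquad \delta(a\otimes l)=\delta_F(\bar a)\,l+\bar a\,\delta_L(l).$$
It vanishes on $\mathfrak n^2$. In each case we find such a $\delta$ and an element $g\in\mathfrak n$ with $J(g)=0$ and $\delta(g)\ne0$. Then $J$ is not injective, so $\mathcal C_{\mathfrak n}$ is not a coefficient field, by Proposition 5.1.

**Case 1: $\operatorname{char}k=0$ and $\operatorname{trdeg}_kL\ge2$.** Take algebraically independent $t_1,t_2\in L$, and take $(f_1,f_2)=(X,e^X)$. Put
$$g=(t_2-e^X)-t_2\,(t_1-X).$$
Then $\partial_1g=t_2-e^X\in\mathfrak n$, so $J(g)=0$. Take $\delta_F=0$ and a $k$-derivation $\delta_L$ with $\delta_Lt_1=0$ and $\delta_Lt_2=1$. Then $\delta(g)=1$.

**Case 2: $\operatorname{char}k=p$, $L/k$ is transcendental, and $L$ is imperfect.** Some $t_1\in L\setminus L^p$ is transcendental over $k$. Indeed, if $a\in L\setminus L^p$ is algebraic over $k$, take $a+z^p$ with $z$ transcendental. Put $f_1=X^p$ and $g=t_1-X^p$. Then $J(g)=0$.

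Since $t_1\notin L^p$, there is a derivation $\delta_L$ with $\delta_Lt_1=1$. The extension $F/k$ is separable, because $F\otimes_kk'=k'((X))$ is a field for every finite extension $k'/k$. So $\delta_L|_k$ extends to a derivation $\delta_F:F\to K$ [M, Theorem 26.6]. Then $\delta(g)=1$.

**Case 3: $\operatorname{char}k=p$, $L/k$ is transcendental, and $[k:k^p]=\infty$.** Choose $a_1,a_2,\ldots\in k$ linearly independent over $k^p$. Take any $t_1\in L$ transcendental over $k$, and put
$$f_1=\sum_{i\ge1}a_iX^{pi},\qquad g=t_1-f_1 .$$
The series $f_1$ is nonconstant, hence transcendental over $k$. Again $J(g)=0$.

Every element of the compositum $F^p(k)$ has all its coefficients in one finite extension of $k^p$. So $f_1\notin F^p(k)$, and there is a $k$-derivation $\delta_F$ with $\delta_Ff_1=1$. With $\delta_L=0$ we get $\delta(g)=-1$.

These three cases cover all extensions outside (a), (b) and (c). ∎

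## 7. Two examples

**Example 7.1 (higher transcendence degree).** Let $k$ be perfect, $A=k[[X_1,\dots,X_n]]$ and $r\ge2$. The field $k((X_1))$ has infinite transcendence degree over $k$. So we can choose $f_2,\dots,f_r\in k[[X_1]]$ algebraically independent over $k(X_1)$. The regular sequence
$$X_2,\dots,X_n,\quad X_1t_1-1,\quad t_2-f_2,\dots,t_r-f_r$$
generates a maximal ideal of $A[t_1,\dots,t_r]$, with residue field $k((X_1))$. This ideal meets $k[t_1,\dots,t_r]$ only in $0$. It therefore gives a maximal ideal of $A\otimes_kk(t_1,\dots,t_r)$ of height $n+r-1$.

In characteristic $0$, take $L=k(t_1,\dots,t_r)$. By Theorem D, $\mathcal C_{\mathfrak n}\cong\widehat R/(\xi_1,\dots,\xi_n)$. This is a regular local ring of dimension $r-1$.

In characteristic $p$, take $L=k(t_1,\dots,t_r)_{\rm per}$. A purely inseparable scalar extension induces a homeomorphism of spectra. So we obtain a maximal ideal $\mathfrak n$ of $R$ with $\dim R_{\mathfrak n}=n+r-1$. By Theorem C, however, $\widehat R\cong K[[T_1,\dots,T_n]]$ has dimension $n$. Thus $R_{\mathfrak n}$ is not noetherian, although $\mathcal C_{\mathfrak n}$ is a coefficient field.

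**Example 7.2 ($F$-finiteness is needed in Theorem B).** We use the classical construction of a non-excellent DVR. Let $k$ be perfect of characteristic $p$, and let $Y\in k[[X]]$ be transcendental over $k(X)$. Then $A=k(X,Y)\cap k[[X]]$ is a DVR with perfect residue field $k$, and $A[1/X]=k(X,Y)$. The field $K=k(X)_{\rm per}(Y)$ is generated as a ring by $A$ and the perfect field $k(X)_{\rm per}$. It is not perfect.
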